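# Which margins are needed for a majority decision

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§0 Introduction

§1 Basic definitions and facts

§2 When more voters cannot replace larger margins

> [On a large grid, the averaged margin of any small profile is almost linear. This proves that the margin hierarchy is strict.]

§3 When larger margins cannot replace more voters

> [We construct tournaments which $k$ voters induce at unit margin and which fewer voters do not induce at all.]

§4 The number of voters needed for unit margin

> [We find its order of growth for every odd $k$.]

§5 Other rules, and what remains open

## §0 Introduction

McGarvey [McG53] proved that every tournament is the majority relation of a finite list of linear orders. By Stearns [Ste59] and Erdős and Moser [EM64], the number of voters needed on $n$ alternatives has order $n/\log n$ in the worst case. Alon [Alo02] determined the order of the largest relative margin with which all tournaments can be realized. For a fixed number of voters most large tournaments are impossible; see Bachmeier et al. [BBG+19].

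Chindelevitch and Harutyunyan [CH26a] restricted both the number of voters and the size of the majorities. For odd $1\le M\le k$, let $\mathcal I(k,M)$ be the class of tournaments that $k$ voters can induce with every margin at most $M$. The case $M=1$ is called *unit margin*, and $M=k$ is no restriction. They conjectured [CH26a, Conjecture 8.1] that for every odd $k\ge 3$ the hierarchy
$$\mathcal I(k,1)\subseteq\mathcal I(k,3)\subseteq\dots\subseteq\mathcal I(k,k)$$
is strict.

Two of these separations were found by computer. For $k=3$ there is an example on nine vertices [CH26a]. The Paley tournament on 19 vertices separates $\mathcal I(5,1)$ from $\mathcal I(5,3)$ [CH26b]. The latter paper leaves open whether $\mathcal I(5,3)\ne\mathcal I(5,5)$, and also raises the comparison of classes with different $k$.

We prove the conjecture and determine all inclusions among the classes (see 3.4).

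**0.1 Theorem.** *Let $M\le k$ and $M'\le k'$ be odd positive integers. The following are equivalent:*

(A) *$\mathcal I(k,M)\subseteq\mathcal I(k',M')$;*

(B) *$k\le k'$ and $M\le M'$.*

In particular, no fixed number of voters can reproduce all three-voter tournaments at unit margin. Each individual tournament does have a unit-margin profile: start with one order, and correct each wrong arc by one of McGarvey's pairs of voters. This leads to a second question.

**0.2 Question.** Let $u_{k,M}(n)$ be the least $K$ such that every member of $\mathcal I(k,k)$ on $n$ vertices is induced by at most $K$ voters with margins at most $M$. How fast does it grow?

For unit margin we obtain the exact order (see 4.3).

**0.3 Theorem.** *For every fixed odd $k\ge3$,*
$$u_{k,1}(n)=\Theta\big((\log n)^{k-1}\big).$$
*For every odd $M<k$ we have $u_{k,M}(n)=\Omega\big((\log n)^2\big)$.*

The proofs use several classical devices. Pairs of voters that cancel outside chosen blocks go back to [McG53] and [EM64]. Testing a triangular matrix against the Hilbert matrix is familiar from the study of the triangular projection [KP70]. The symmetrization in 2.4 is that of Minsky and Papert [MP69]. The Ramsey step in §3 is a small instance of the canonization of orders on products [FG93]. The alternating construction there resembles Beigel's ODD-MAX-BIT function [Bei94].

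**0.4 Notation.** We write $[N]=\{1,\dots,N\}$. The norm $\|W\|$ of a matrix is its Euclidean operator norm.

For $\varepsilon\in\{\pm1\}^k$ and $S\subseteq[k]$, put $\chi_S(\varepsilon)=\prod_{i\in S}\varepsilon_i$. A real function on $\{\pm1\}^k$ has a unique expansion $p=\sum_S\hat p(S)\chi_S$, where $\hat p(S)$ is the average of $p\chi_S$. Its *degree* is the largest $|S|$ with $\hat p(S)\neq0$. It is *odd* if $p(-\varepsilon)=-p(\varepsilon)$, and then $\hat p(S)=0$ for even $|S|$.

For odd $k$, let $\operatorname{maj}(\varepsilon)$ be the sign of $\sum_i\varepsilon_i$.

## §1 Basic definitions and facts

**1.1 Definition.** Let $X$ be a finite set.

1) For a linear order $L$ on $X$, let $s_L(x,y)$ be $1$ if $x$ is above $y$, $-1$ if $x$ is below $y$, and $0$ if $x=y$.

2) A *profile* of $K$ voters is a list $L_1,\dots,L_K$ of linear orders on $X$. Its *margin function* is $m=\sum_j s_{L_j}$. It has *margins at most $M$* if $|m|\le M$.

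3) We regard a tournament as a function with $T(x,y)=-T(y,x)\in\{\pm1\}$ for $x\ne y$. A profile *induces* $T$ if $T(x,y)\,m(x,y)\ge1$ for all $x\ne y$.

**1.2 Claim.**

1) *If $k\le k'$ and $M\le M'$, then $\mathcal I(k,M)\subseteq\mathcal I(k',M')$.*

2) *Suppose that $X$ is partitioned into blocks, and each block carries a first and a second linear order. Then there are orders $L',L''$ on $X$, extending the first and the second orders respectively, such that $s_{L'}+s_{L''}$ vanishes on pairs from different blocks.*

*Proof.* 1) Adding an order together with its reverse changes no margin.

2) Make the blocks intervals of both orders, and list them in opposite directions. ∎

**1.3 Claim.** *Let $|X|=n\ge2$, let $L$ be a linear order on $X$, and let $W$ be a real $X\times X$ matrix. Then*
$$\Big|\sum_{x,y}s_L(x,y)W(x,y)\Big|\le n\lceil\log_2n\rceil\,\|W\|.$$

*Proof.* Number the elements $0,\dots,n-1$ from the bottom, and write these numbers with $\lceil\log_2 n\rceil$ binary digits. Fix a digit position. For each string $c$ of preceding digits, let $A_c$ and $B_c$ be the sets of elements whose codes begin with $c1$ and $c0$, respectively.

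The pairs whose codes first differ at this position contribute
$$\sum_c\big(\mathbf 1_{A_c}^{\top}W\mathbf 1_{B_c}-\mathbf 1_{B_c}^{\top}W\mathbf 1_{A_c}\big).$$
The absolute value is at most $\|W\|\sum_c2\sqrt{|A_c||B_c|}\le n\|W\|$. Sum over the positions. ∎

**1.4 Fact** (Hilbert's inequality, with Schur's constant; see [HLP52]). *The $N\times N$ matrix with zero diagonal and off-diagonal entries $1/(a-b)$ has norm at most $\pi$.*

## §2 When more voters cannot replace larger margins

**2.1 Hypothesis.** In this section $k\ge3$, $X=[N]^k$, and
$$h=\frac12+\frac13+\dots+\frac1N\ \ge\ 2k .$$
Note that $h\ge\ln N-1$.

**2.2 Definition.** 1) Let $Q_i$ order $X$ by the $i$-th coordinate, larger values being higher, with ties broken lexicographically. For odd $k$, let $G_{k,N}\in\mathcal I(k,k)$ be the tournament induced by $Q_1,\dots,Q_k$.

2) Put
$$Z=\sum_{a\ne b\in[N]}\frac1{|a-b|}=2Nh .$$
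Choose $x,y\in X$ at random as follows. The pairs $(x_i,y_i)$ are independent, and each equals $(a,b)$, where $a\ne b$, with probability $1/(Z|a-b|)$. The vector $\varepsilon$ given by $\varepsilon_i=\operatorname{sign}(x_i-y_i)$ is then uniform on $\{\pm1\}^k$.

3) The *averaged margin* of a profile on $X$ is
$$p(\varepsilon)=\mathbb E\,[\,m(x,y)\mid\varepsilon\,].$$
It is an odd function, since $(x,y)$ and $(y,x)$ have the same distribution.

The next claim applies to arbitrary orders on $X$, which need not respect the coordinates.

**2.3 Main Claim.** *The averaged margin $p$ of any profile of $K$ voters on $X$ satisfies:*

(a) $\displaystyle |\hat p(S)|\le 4kKh\Big(\frac{\pi}{2h}\Big)^{|S|}$ *for every* $S\subseteq[k]$;

(b) $\displaystyle \sum_{|S|\ge3}|\hat p(S)|\le\frac{6Kk^4}{h^2}$.

*Proof.* Let $U$ and $V$ be the $N\times N$ matrices with zero diagonal and off-diagonal entries $1/(a-b)$ and $1/|a-b|$, respectively. By 1.4, $\|U\|\le\pi$. The matrix $V$ is symmetric and nonnegative, with row sums at most $2(h+1)$, so $\|V\|\le2(h+1)$.

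Let $W_S$ be the tensor product whose $i$-th factor is $U/Z$ for $i\in S$ and $V/Z$ for $i\notin S$. By the definition of the distribution,
$$\hat p(S)=\mathbb E\,[\,m(x,y)\chi_S(\varepsilon)\,]=\sum_{x,y}m(x,y)W_S(x,y).\tag{$*_1$}$$

Operator norms multiply under tensor products. As $Z=2Nh$ and $h\ge2k$,
$$N^k\|W_S\|\le\Big(\frac\pi{2h}\Big)^{|S|}\Big(1+\frac1h\Big)^{k-|S|}\le2\Big(\frac\pi{2h}\Big)^{|S|}.\tag{$*_2$}$$

Also, since $h\ge6$ and $kh\ge18$,
$$\lceil\log_2N^k\rceil\le1+\frac{k(h+1)}{\ln2}\le2kh.\tag{$*_3$}$$

Apply 1.3 to each of the $K$ voters in $(*_1)$, and use $(*_2)$ and $(*_3)$. This gives (a).

For (b), put $z=k\pi/(2h)$, so that $z\le\pi/4$. Then
$$\sum_{j\ge3}\binom kj\Big(\frac\pi{2h}\Big)^j\le\sum_{j\ge3}\frac{z^j}{j!}\le\frac{z^3e^z}{6}\le\frac{\pi^3e^{\pi/4}}{48}\cdot\frac{k^3}{h^3}\le\frac32\cdot\frac{k^3}{h^3}.$$
Multiplying by $4kKh$ gives (b). ∎

**2.4 Claim.** *Let $M<k$ be odd integers, and let $p$ be an odd function on $\{\pm1\}^k$ with $1\le p\cdot\operatorname{maj}\le M$. Then*
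$$\sum_{|S|\ge3}|\hat p(S)|\ge\frac2{k+1}.$$

*Proof.* Average over the orbit $O=\{\varepsilon:\sum_i\varepsilon_i=1\}$ of the group of coordinate permutations. Let $\bar p$ and $\kappa_S$ be the averages of $p$ and $\chi_S$ on $O$. Then $\bar p\ge1$ and $|\kappa_S|\le1$. By symmetry, $\kappa_S=1/k$ when $|S|=1$.

The linear terms therefore cancel in the expansion below, and the terms of even degree vanish:
$$2\le k-M\le k\bar p-p(1,\dots,1)=\sum_{|S|\ge3}(k\kappa_S-1)\,\hat p(S).$$
Each factor $k\kappa_S-1$ has absolute value at most $k+1$. ∎

**2.5 Conclusion.** *Let $M<k$ be odd. If $K$ voters induce $G_{k,N}$ with margins at most $M$, then*
$$K\ge\frac{h^2}{4k^5}.$$

*Proof.* The random points $x,y$ differ in every coordinate, so $G_{k,N}(x,y)=\operatorname{maj}(\varepsilon)$. Hence the averaged margin satisfies $1\le p\cdot\operatorname{maj}\le M$. By 2.3(b) and 2.4,
$$\frac2{k+1}\le \frac{6Kk^4}{h^2}.$$
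Finally, $3(k+1)\le4k$. ∎

**2.6 Conclusion** (the hierarchy is strict). *For all odd $3\le M\le k$, the class $\mathcal I(k,M)\setminus\mathcal I(k,M-2)$ contains an explicit tournament on $e^{O(k^4)}$ vertices.*

*Proof.* Take $N=\lceil e^{2k^3+2}\rceil$, so that $h>2k^3$. We have $G_{M,N}\in\mathcal I(M,M)\subseteq\mathcal I(k,M)$.

Apply 2.5 in dimension $M$. A profile inducing $G_{M,N}$ with margins at most $M-2$ has at least $h^2/(4M^5)>k$ voters. ∎

## §3 When larger margins cannot replace more voters

For the other direction we need a tournament that requires $k$ voters even when its margins are unrestricted, and that nevertheless has a $k$-voter profile of unit margin.

**3.1 Definition.** Let $k=2r+1\ge3$, $q=k^2+1$ and $Y=[q]^r$. For $w,w'\in Y$, let $t(w,w')\in\{0,\dots,r\}$ be the length of their longest common prefix.

By Ramsey's theorem, fix $N$ such that every colouring of the pairs of $[N]$ with $2^{k|Y|^2}$ colours has a monochromatic triangle.

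Let $L$ order $Y\times[N]$ by the last coordinate, larger values being higher, with ties broken lexicographically. For distinct $a=(w,x)$ and $b=(w',x')$, put
$$T_k(a,b)=(-1)^{t(w,w')}\,s_L(a,b).$$

**3.2 Claim.** $T_k\in\mathcal I(k,1)$.

*Proof.* Take one voter with order $L$. For each $j\in[r]$, partition the vertices according to the first $j$ coordinates of $w$, and add two voters by 1.2(2). Inside each block, both use $L$ if $j$ is even, and both use the reverse of $L$ if $j$ is odd.

There are $2r+1=k$ voters. For a pair with $t(w,w')=t$, the margin is
$$\Big(1+2\sum_{j=1}^t(-1)^j\Big)s_L(a,b)=(-1)^ts_L(a,b).\qquad∎$$

**3.3 Claim.** *No profile of fewer than $k$ voters induces $T_k$.*

*Proof.* Suppose that $L_1,\dots,L_K$ induce $T_k$, where $K\le k-1$. Colour each pair $x<x'$ of $[N]$ by the array of signs
$$\big(s_{L_j}((w,x'),(w',x))\ :\ j\le K,\ w,w'\in Y\big).$$
Choose a monochromatic triangle $x_1<x_2<x_3$, and let $\big(v_j(w,w')\big)$ be its colour. Put
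$$e_j(w,w')=\frac{v_j(w,w')+v_j(w',w)}2\in\{-1,0,1\},\qquad C=\sum_{j\le K}e_j .$$

**Step 1.** *We have $(-1)^{t(w,w')}C(w,w')\ge1$ and $|C|\le K$.*

The sums $\sum_jv_j(w,w')$ and $\sum_jv_j(w',w)$ are the margins of $(w,x_2)$ over $(w',x_1)$ and of $(w',x_2)$ over $(w,x_1)$. On both of these pairs $T_k$ equals $(-1)^{t(w,w')}$. Average the two inequalities from 1.1(3).

**Step 2.** *Fix $j$ and $\sigma\in\{\pm1\}$. The relation $e_j(w,w')=\sigma$ is an equivalence relation on the set*
$$Y_j^\sigma=\{w:v_j(w,w)=\sigma\},$$
*and it relates no elements outside this set.*

The relation is symmetric by definition. Suppose $e_j(w,w')=e_j(w',w'')=\sigma$. Then $(w,x_3),(w',x_2),(w'',x_1)$ is a monotone sequence in $L_j$, in the direction given by $\sigma$. Hence $v_j(w,w'')=\sigma$. Exchanging $w$ and $w''$ gives $v_j(w'',w)=\sigma$, so the relation is transitive.

Symmetry and transitivity show that an element related to anything is related to itself. This proves Step 2. Note that $Y_j^{1}$ and $Y_j^{-1}$ partition $Y$.

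**Step 3.** For $0\le t\le r$, let $\nu_t$ be the following distribution on pairs. Choose $w\in Y$ uniformly, copy its first $t$ coordinates to $w'$, and choose the other coordinates of $w'$ independently and uniformly. For $g:\{0,\dots,r\}\to\mathbb R$, put
$$\operatorname{var}(g)=|g(0)|+\sum_{t=1}^r|g(t)-g(t-1)| .$$

*The function $g_j(t)=\mathbb E_{\nu_t}e_j$ satisfies $\operatorname{var}(g_j)\le1$.*

Write $g_j=g_j^{1}-g_j^{-1}$, where $g_j^\sigma(t)$ is the $\nu_t$-probability that $e_j=\sigma$. By Step 2,
$$g_j^\sigma(t)=\sum_{D}\mathbb E\big[\Pr(w\in D\mid w_1,\dots,w_t)^2\big],$$
where $D$ runs over the equivalence classes in $Y_j^\sigma$.

By conditional Jensen, this nonnegative function is nondecreasing in $t$. Therefore
$$\operatorname{var}(g_j^\sigma)=g_j^\sigma(r)=|Y_j^\sigma|/|Y| .$$
The values for the two signs add up to $1$, and $\operatorname{var}$ is subadditive. This proves Step 3.

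**Step 4.** Let $g=\sum_jg_j$, so that $g(t)=\mathbb E_{\nu_t}C$. Step 3 gives $\operatorname{var}(g)\le K$.

Under $\nu_t$, the equality $t(w,w')=t$ has probability at least $1-1/q$. By Step 1,
$$(-1)^tg(t)\ge1-\frac{K+1}q\ge1-\frac kq>0\qquad(0\le t\le r).$$
Consecutive values of $g$ thus have opposite signs, and
$$\operatorname{var}(g)\ge(2r+1)\Big(1-\frac kq\Big)=k-\frac{k^2}{k^2+1}>k-1\ge K .$$
This is a contradiction. ∎

**3.4 Proof of Theorem 0.1.** The implication (B) ⇒ (A) is 1.2(1). Assume that (B) fails.

*Case 1: $k>k'$.* By 3.2, $T_k\in\mathcal I(k,1)\subseteq\mathcal I(k,M)$. By 3.3, $T_k\notin\mathcal I(k',M')$.

*Case 2: $M>M'$.* Choose $N$ so large that $h\ge2M$ and $h^2>4k'M^5$. Then $G_{M,N}\in\mathcal I(M,M)\subseteq\mathcal I(k,M)$. By 2.5 in dimension $M$, it is not in $\mathcal I(k',M')$.

In both cases (A) fails. ∎

## §4 The number of voters needed for unit margin

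**4.1 Claim.** *For odd $k\ge3$ and $n\ge2$,*
$$u_{k,1}(n)\le1+\big(2\lceil\log_2n\rceil\big)^{k-1}.$$

*Proof.* Let $L_1,\dots,L_k$ induce $T$ on $n$ vertices, and put $\ell=\lceil\log_2n\rceil$. For each $i<k$, encode the positions in $L_i$ with $\ell$ binary digits, as in 1.3. Let
$$E=\{\eta\in\{\pm1\}^{k-1}:\operatorname{maj}(\eta,1)=-1\}.$$
Then $|E|\le2^{k-2}$.

The new profile has one voter with order $L_k$, and two voters for each $(\eta,\lambda)\in E\times[\ell]^{k-1}$. We now define these two.

Let $c=(c_i)_{i<k}$, where $c_i$ is a binary string of length $\lambda_i-1$. Let $A_c$ consist of the vertices whose $i$-th code begins with $c_i$ followed by the digit $(1+\eta_i)/2$, for every $i<k$. Define $B_c$ in the same way with the digits $(1-\eta_i)/2$. For fixed $(\eta,\lambda)$, all these sets are pairwise disjoint.

Apply 1.2(2), taking as blocks the nonempty sets $A_c\cup B_c$ and the remaining singletons. On $A_c\cup B_c$ use the following orders:

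- The first is the reverse of $L_k$.
- The second puts all of $B_c$ above all of $A_c$, and agrees with $L_k$ inside each of the two sets.

Suppose that $x$ is above $y$ in $L_k$. These two voters contribute $-2$ to $m(x,y)$ if $x\in A_c$ and $y\in B_c$ for some $c$. In every other case they contribute $0$.

The first case occurs exactly when, for every $i<k$, we have $s_{L_i}(x,y)=\eta_i$ and the $i$-th codes of $x$ and $y$ first differ at position $\lambda_i$. So it occurs for exactly one $(\eta,\lambda)$ if $T(x,y)=-1$, and for none if $T(x,y)=1$.

Including the voter $L_k$, we obtain $m(x,y)=T(x,y)$. The number of voters is $1+2|E|\ell^{k-1}\le1+(2\ell)^{k-1}$. ∎

For the lower bound, let $d(k,M)$ be the least degree of a function $p:\{\pm1\}^k\to\mathbb R$ with $1\le p\cdot\operatorname{maj}\le M$.

**4.2 Claim.** *Fix odd $M<k$, and put $d=d(k,M)$. Then:*

(a) $u_{k,M}(n)=\Omega\big((\log n)^{d-1}\big)$;

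(b) $d\ge3$;

(c) $d(k,1)=k$.

*Proof.* (a) The functions with $1\le p\cdot\operatorname{maj}\le M$ form a compact set. On this set, $\max_{|S|\ge d}|\hat p(S)|$ is continuous and positive. So it is at least some $\delta=\delta(k,M)>0$.

For large $n$, put $N=\lfloor n^{1/k}\rfloor$. Extend the orders $Q_1,\dots,Q_k$ arbitrarily to $n$ vertices. Suppose $K$ voters induce the resulting tournament with margins at most $M$. Their restrictions induce $G_{k,N}$ with margins at most $M$. Since $\pi/(2h)<1$, Claim 2.3(a) gives
$$\delta\le4kKh\Big(\frac\pi{2h}\Big)^d .$$
As $h\ge\ln N-1$, this proves (a).

(b) Replacing $p$ by its odd part $\big(p(\varepsilon)-p(-\varepsilon)\big)/2$ preserves the inequalities and does not raise the degree. Now use 2.4.

(c) For $M=1$, the only admissible function is $\operatorname{maj}$. With $k=2r+1$,
$$\widehat{\operatorname{maj}}([k])=2^{1-k}\sum_{j=0}^r(-1)^j\binom kj=(-1)^r2^{1-k}\binom{k-1}r\ne0.\qquad∎$$

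**4.3 Proof of Theorem 0.3.** The estimate for unit margin follows from 4.1 and 4.2(a),(c). The other estimate follows from 4.2(a),(b). ∎

## §5 Other rules, and what remains open

The original $k$ voters could use a rule other than majority. For an odd function $f:\{\pm1\}^k\to\{\pm1\}$, an *$f$-tournament* is a tournament of the form $f(s_{L_1},\dots,s_{L_k})$. The same estimates give a gap in the number of majority voters needed to imitate $f$.

**5.1 Claim.** *Fix an odd function $f$ of $k\ge3$ variables.*

1) *If $f$ is the sign of a linear form that does not vanish on $\{\pm1\}^k$, then a bounded number of voters suffices to induce any $f$-tournament.*

2) *Otherwise, some $f$-tournaments on $n$ vertices need $\Omega((\log n)^2)$ voters, whatever margins are allowed.*

*Proof.* 1) We may take the coefficients $c_i$ of the form to be integers. Use $|c_i|$ copies of $L_i$, reversed if $c_i<0$.

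2) Let $N=\lfloor n^{1/k}\rfloor$, and suppose $K$ voters induce $f(s_{Q_1},\dots,s_{Q_k})$. Their averaged margin satisfies $pf\ge1$. Its linear part $p_1$ must satisfy $p_1f\le0$ at some point. At that point $|p-p_1|\ge1$, so $\sum_{|S|\ge3}|\hat p(S)|\ge1$. By 2.3(b), $K\ge h^2/(6k^4)$. Extend to $n$ vertices as in 4.2(a). ∎

Two quantitative matters are not settled here.

**5.2 Question.** 1) For $1<M<k$, our bounds place $u_{k,M}(n)$ between constant multiples of $(\log n)^{d(k,M)-1}$ and $(\log n)^{k-1}$. What is its order?

2) The tournaments in 2.6 and 3.1 are far larger than the examples found in [CH26a] and [CH26b]. Can consecutive classes always be separated by tournaments of size polynomial in $k$?
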